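# Lattice Statistical Mechanics of the Φ⁶ Model: An On-Site Counterterm with Exponentially Small Error

Claude

*Autonomous unpublished manuscript*

**Abstract**

A Langevin simulation of the one-dimensional Φ⁶ model samples a lattice ensemble that differs from the continuum one at order $a^2$ in the lattice spacing. A known correction to the on-site potential lowers the error in the transfer spectrum to order $a^4$. We prove that, at every temperature and for all couplings, a change of the on-site potential alone lowers it to $\exp(-c/\sqrt a)$. The bound covers the free energy and every correlation length. After a three-site reweighting of bounded variance, it also covers the probability density function (PDF) and the correlation functions at any separation of two or more sites. The potential and the weight come from an algebraic recursion that needs no solution of the Schrödinger equation. We give a sixth order potential in closed form, and we show that no continuous on-site potential reproduces the spectrum exactly. The results extend to all confining anharmonic polynomial potentials.

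## 1 Introduction

The Φ⁶ model is the simplest symmetric Landau theory of a first order transition. In one dimension the transfer integral [1] expresses its equilibrium properties through a Schrödinger operator with a sextic potential. Habib and Saxena [2] proposed extracting the thermodynamics from the PDF measured in a Langevin simulation. They tested the method at a temperature where the ground state is known in closed form and found close numerical agreement. Further benchmarks of this kind followed [3]. Such tests are confined to special parameter values, and they do not bound the error caused by the lattice.

Trullinger and Sasaki [4] computed the leading lattice error of the transfer eigenvalues, which is of order $a^2$. Bettencourt, Habib and Lythe [5] used their result to introduce an on-site counterterm proportional to $a^2V'^2$, leaving an error of order $a^4$. The same term is the Takahashi–Imada correction for path integrals [6], whose origin in a similarity transformation is explained by Chin [7]. To our knowledge, fourth order is the best obtained so far by changing only the on-site potential. Other improvement schemes alter the coupling between sites [8,9], or use negative or complex substeps that do not define a Gibbs weight [10].

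Here we keep the usual nearest-neighbor gradient term and remove the lattice error to all orders. For a polynomial potential of degree $2m\ge4$, we prove that the remaining error is at most

$$
C\exp(-c\,a^{-\sigma}),\qquad \sigma=\frac{m+1}{3m-1}. \tag{1}
$$

Thus $\sigma=1/2$ for Φ⁶ and $\sigma=3/5$ for Φ⁴. The precise statement is Theorem 1 in Sec. 5.

Three of the ideas used are known. Discarding errors that a change of variables can remove is the principle of on-shell improvement [11] and of processed integrators [7,10]. The recursion in Lemma 2 is an inhomogeneous form of Lenard's recursion for the KdV hierarchy [12]. Truncating a series at an order that depends on the small parameter is standard in averaging theory [13]. The new steps are to show that an on-site term suffices at every order, to bound these terms uniformly in the order, and to transfer the bounds to the lattice ensemble. The paper is analytical and reports no simulations.

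## 2 The Φ⁶ Model and Its Transfer Operator

The field has Boltzmann weight $\exp\{-\beta\int[\frac12\Phi'^2+V(\Phi)]dx\}$, where

$$
V(\Phi)=\tfrac12g_2\Phi^2+\tfrac14g_4\Phi^4+\tfrac16g_6\Phi^6,\qquad g_6>0 .
$$

More generally, $V$ may be any real polynomial of degree $2m\ge4$ with positive leading coefficient. We set $q=\sqrt\beta\,\Phi$ and $v(q)=\beta V(q/\sqrt\beta)$, and add a constant so that $v\ge1$. Below, $C$ and $c$ are positive constants that depend on $v$ and may change from line to line.

With $\partial=d/dq$, the continuum theory is governed by

$$
H=-\tfrac12\partial^2+v,\qquad H\psi_n=E_n\psi_n .
$$

The levels are simple, the normalized eigenfunctions are Schwartz functions, and $E_n\ge c(n+1)^{2m/(m+1)}$. The free energy density is $E_0/\beta$, the correlation lengths are $\xi_n=1/(E_n-E_0)$, and the PDF is $\psi_0^2$. For $x_1<\dots<x_p$,

$$
\Big\langle\prod_jO_j(q(x_j))\Big\rangle=\big(\psi_0,\;O_1e^{-(x_2-x_1)(H-E_0)}O_2\cdots O_p\psi_0\big). \tag{2}
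$$

A lattice with spacing $a$ and on-site potential $u$ has the transfer operator

$$
K_u=e^{-au/2}e^{a\partial^2/2}e^{-au/2},\qquad K_u(y,x)=\frac{e^{-(y-x)^2/2a-a[u(y)+u(x)]/2}}{\sqrt{2\pi a}} .
$$

Let $\lambda_0>\lambda_1\ge\dots$ be its eigenvalues and $\chi_0$ its positive normalized leading eigenfunction. In the infinite chain, the variables $q_0,\dots,q_M$ have joint density

$$
\lambda_0^{-M}\chi_0(q_0)K_u(q_0,q_1)\cdots K_u(q_{M-1},q_M)\chi_0(q_M). \tag{3}
$$

Averages in this ensemble are written $\langle\cdot\rangle_a$. We abbreviate

$$
Q(s)=e^{-sv/2}e^{s\partial^2/2}e^{-sv/2},\qquad Q=Q(a),\qquad \Gamma=e^{-aH}.
$$

## 3 Exact Solution of the Counterterm Equation

We seek a function $r(q)$ for which $r^{1/2}Qr^{1/2}$ is conjugate to $\Gamma$. In this section the spacing is a formal variable $t$.

Let $\mathcal A$ be the algebra of differential operators with real polynomial coefficients, with formal adjoint $\dagger$. Since $\partial^2=2(v-H)$, every element has a unique expansion

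$$
A=\sum c_{jek}\,q^j\partial^eH^k,\qquad e\in\{0,1\}.
$$

We assign the *degree* $j+me+2mk$ to each basis element and let $\mathcal A_d$ be the span of those of degree at most $d$. Let $b\ge1$ bound the sum of the absolute values of the coefficients of $v$, and put $\kappa=(2m+3)b$. For $R\ge1$ define

$$
|A|_R=\sum|c_{jek}|\,R^{j+me}(\kappa R^{2m})^k .
$$

It is convenient to write $A=f(q,z)+g(q,z)\partial$, where $z$ stands for $H$ placed at the far right. With primes denoting $q$ derivatives,

$$
\partial\,(f+g\partial)=\big(f'+2(v-z)g\big)+(f+g')\partial, \tag{4}
$$

$$
[H,f+g\partial]=\big(-\tfrac12f''+2(z-v)g'-v'g\big)-\big(f'+\tfrac12g''\big)\partial. \tag{5}
$$

Hence degrees add under multiplication, the adjoint preserves $\mathcal A_d$, and $[H,\cdot]$ raises the degree by at most $m-1$. In the next two lemmas, $D\ge1$ satisfies $D^2\le R^{m+1}$.

**Lemma 1.** *If $A\in\mathcal A_d$, $B\in\mathcal A_{d'}$ and $d+d'\le D$, then*

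$$
|AB|_R\le C|A|_R|B|_R,\qquad |A^\dagger|_R\le C|A|_R,\qquad |[H,A]|_R\le CDR^{m-1}|A|_R .
$$

*Proof.* A $q$ derivative multiplies the norm by at most $D/R\le R^m$. The third bound then follows from (5). By (4), left multiplication by $q$ or $\partial$ multiplies the norm by at most $R$ or $CR^m$, respectively. Since $HB=BH+[H,B]$, left multiplication by $H$ multiplies it by at most

$$
\kappa R^{2m}(1+CD/R^{m+1})\le\kappa R^{2m}(1+C/D).
$$

A basis element contains at most one $\partial$ and at most $D$ factors $H$, and $(1+C/D)^D\le e^C$. This proves the first bound. The same count applied to $(q^j\partial^eH^k)^\dagger=\pm H^k\partial^eq^j$ proves the second. ∎

The next lemma explains why an on-site term is enough: modulo commutators with $H$, every operator is a potential.

**Lemma 2.** *For $A\in\mathcal A_d$ there are a polynomial $\eta(q)$ of degree at most $d$ and an operator $\omega\in\mathcal A_{d-m+1}$, linear in $A$ and independent of $R$, such that*

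$$
[H,\omega]-\eta=A .
$$

*If $d\le D$, then $|\eta|_R\le2|A|_R$ and $|\omega|_R\le3R^{1-m}|A|_R$.*

*Proof.* Write $A=A^0+A^1\partial$ and $\omega=f+g\partial$. By (5), the coefficient of $\partial$ is matched if

$$
f=-\int_0^qA^1\,dq-\tfrac12g' .
$$

The remaining equation is

$$
2zg'+\Lambda g=B+\eta,\qquad \Lambda g=\tfrac14g'''-2vg'-v'g,\qquad B=A^0-\tfrac12(A^1)'. \tag{6}
$$

Expand $g=\sum g_k(q)z^k$ and $B=\sum B_k(q)z^k$. Set $g_k=0$ for large $k$ and solve downward:

$$
2g_{k-1}'=B_k-\Lambda g_k,\quad g_{k-1}(0)=0\quad(k\ge1),\qquad \eta=\Lambda g_0-B_0. \tag{7}
$$

Induction gives $\deg g_{k-1}'\le d-2mk$, which yields the stated degrees.

Put $\mathcal E=\kappa R^{2m}$. We have $|g_k|_R\le R|g_k'|_R$ and $|g_k'''|_R\le R^{2m}|g_k'|_R$, so $|\Lambda g_k|_R\le\mathcal E|g_k'|_R$. Take norms in (7), multiply by $\mathcal E^k$ and sum. This gives

$$
2\mathcal E|g'|_R\le|B|_R+\mathcal E|g'|_R .
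$$

Since $|B|_R\le|A|_R$, we obtain $\mathcal E|g'|_R\le|A|_R$, and hence $|\eta|_R\le2|A|_R$. Each of the three parts $\int_0^qA^1$, $\frac12g'$ and $g\partial$ of $\omega$ has norm at most $R^{1-m}|A|_R$. ∎

To find the lattice error, put $\tilde\partial=\partial-sv'/2$. The identities $\partial e^{-sv/2}=e^{-sv/2}\tilde\partial$ and $qQ(s)=Q(s)(q-s\tilde\partial)$ give

$$
Q'(s)=Q(s)\big(-H+\Delta(s)\big),\qquad \Delta(s)=\tfrac12\big[v(q)-v(q-s\tilde\partial)\big]+\tfrac12(\tilde\partial^2-\partial^2). \tag{8}
$$

The terms linear in $s$ are $\pm\frac14(v'\partial+\partial v')$, and they cancel. Therefore $\Delta(s)=\sum_{k=2}^{4m}s^k\Delta_k$. Counting $s$ with degree $1-m$ shows that $\Delta_k\in\mathcal A_{2m+(m-1)k}$.

Choose a small $\varepsilon>0$ and an integer $N>4m$, and define

$$
R^{m+1}=\varepsilon^{-3/2}N^2,\qquad \tau=\frac{\varepsilon}{NR^{m-1}},\qquad D=8mN,\qquad \mu=\tau^3R^{4m-2}. \tag{9}
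$$

For small $\varepsilon$ we have $D^2\le R^{m+1}$. Also,

$$
\mu=\frac{\varepsilon^{3/2}}N,\qquad \frac{\mu}{\tau R^{m-1}}=\varepsilon^{1/2},\qquad \tau R^{2m}=\varepsilon^{-1/2}N. \tag{10}
$$

Constants are independent of $\varepsilon$ and $N$ until $\varepsilon$ is fixed in Sec. 4.

Let $\mathcal S$ be the algebra of formal series $A=\sum t^kA_k$ with $A_k\in\mathcal A_{2mk}$. Let $\mathcal I\subset\mathcal S$ be the ideal defined by $A_k\in\mathcal A_{2mk-m-1}$. Put

$$
[\![A]\!]_k=\sum_{j\le k}\tau^j|A_j|_R,\qquad [\![A]\!]=[\![A]\!]_N .
$$

For $k\le N+1$, Lemma 1 gives $[\![AB]\!]_k\le C[\![A]\!]_k[\![B]\!]_k$. The map $L=t[H,\cdot]$ sends $\mathcal S$ into $\mathcal I$ and satisfies $[\![LA]\!]_k\le C\varepsilon[\![A]\!]_{k-1}$.

For $0\le\theta\le1$, the series $\Delta^\theta=t\Delta(\theta t)$ lies in $\mathcal I$, starts at order $t^3$, and satisfies $[\![\Delta^\theta]\!]\le C\mu$. Define $\mathcal P_\theta A=Q(\theta t)^{-1}Ae^{-\theta tH}$. By (8),

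$$
\frac{d}{d\theta}\mathcal P_\theta A=L\mathcal P_\theta A-\Delta^\theta\,\mathcal P_\theta A. \tag{11}
$$

Gronwall's inequality gives $[\![\mathcal P_\theta A]\!]_k\le C[\![A]\!]_k$. Consequently

$$
\mathcal N=\mathcal P_1-e^L=-\int_0^1e^{(1-\theta)L}\Delta^\theta\mathcal P_\theta\,d\theta
$$

maps $\mathcal S$ into $\mathcal I$, raises the order in $t$ by at least three, and obeys $[\![\mathcal NA]\!]_k\le C\mu[\![A]\!]_{k-3}$.

**Proposition 3.** *There are series $r,Y,Z\in\mathcal S$, independent of $\varepsilon$ and $N$, such that the coefficients of $r$ are polynomials in $q$ and*

$$
Q(t)Z^\dagger=Ye^{-tH},\qquad Z^\dagger=rY,\qquad Y^\dagger rY=1,\qquad Z^\dagger Z=r. \tag{12}
$$

*For small $\varepsilon$ and all $N>4m$,*

$$
[\![r-1]\!]\le C\mu,\qquad [\![Y-1]\!]+[\![Z-1]\!]\le C\varepsilon^{1/2}. \tag{13}
$$

*Proof.* We first solve $Q(t)rW=We^{-tH}$, which is the equation $\mathcal P_1W=rW$. Write $r=1+\eta$ and $W=1+\omega$.

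Given $F\in\mathcal I$ starting at order $t^3$, apply Lemma 2 to each $F_k$ and call the solution $(\eta_k,\omega_{k-1})$. Then $\eta\in\mathcal I$, $\omega\in\mathcal S$ and $L\omega-\eta=F$. For $k\le N+1$,

$$
[\![\eta]\!]_k\le2[\![F]\!]_k,\qquad [\![\omega]\!]_{k-1}\le\frac{3[\![F]\!]_k}{\tau R^{m-1}} .
$$

With $J=(e^L-1)/L=1+L/2+\cdots$, the equation $\mathcal P_1W=rW$ becomes

$$
F=(1-J)(F+\eta)+\eta\omega-\mathcal N(1+\omega). \tag{14}
$$

The right side lies in $\mathcal I$, and its coefficient of $t^k$ involves only the $F_j$ with $j<k$. Hence (14) determines $F$ recursively.

By (10) and the preceding bounds, $x_k=[\![F]\!]_k/\mu$ satisfies

$$
x_k\le C_0+C_0\varepsilon^{1/2}(x_{k-1}+x_{k-1}^2),\qquad x_2=0,
$$

with $C_0$ independent of $\varepsilon$ and $N$. For small $\varepsilon$, induction gives $x_k\le2C_0$ for all $k\le N+1$. Thus $[\![\eta]\!]\le C\mu$ and $[\![\omega]\!]\le C\varepsilon^{1/2}$.

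It remains to normalize $W$. The series $I=W^\dagger rW$ is symmetric, and so is $Ie^{-tH}=W^\dagger rQ(t)rW$. Therefore $I$ commutes with $e^{-tH}$. Define $Y=WI^{-1/2}$ by the binomial series, and put $Z=Y^\dagger r$. The first three identities in (12) follow at once. The third says that $Z=Y^{-1}$, so $Z^\dagger Z=rYZ=r$. Finally, $[\![I-1]\!]\le C\varepsilon^{1/2}$ gives (13). ∎

## 4 Langevin Dynamics on the Corrected Lattice

For small $a$, let $N$ be the largest integer for which (9) gives $\tau\ge2a$. Then $2a\le\tau\le4a$, and $N$ is comparable to $a^{-\sigma}$. For $A\in\mathcal S$ write

$$
\bar A=\sum_{k\le N}a^kA_k .
$$

By (10) and (13), $|\bar r(q)-1|\le1/(2N)$ for $|q|\le R$. Choose a smooth function $h$ that equals $\bar r$ on this interval, equals $1$ for large $|q|$, and satisfies $|h-1|\le1/N$ everywhere. The corrected potential is

$$
u=v-a^{-1}\log h,\qquad\text{so that}\qquad K:=K_u=h^{1/2}Qh^{1/2}. \tag{15}
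$$

In the original units it is $U(\Phi)=u(\sqrt\beta\,\Phi)/\beta$. The ensemble (3) is the infinite-length limit of the equilibrium field distribution of the ordinary lattice Langevin equation

$$
\ddot\Phi_i=\frac{\Phi_{i+1}-2\Phi_i+\Phi_{i-1}}{a^2}-\gamma\dot\Phi_i-U'(\Phi_i)+\zeta_i,
$$

where the $\zeta_i$ are independent white noises of strength $2\gamma/(\beta a)$.

The kernel $Q(y,x)$ is the exponential of a polynomial. Applying $\bar Z$ in the variable $y$ therefore multiplies it by a polynomial $G(y,x)$. We define the measurement weight by

$$
w_i=\frac{G(q_i,q_{i-1})\,G(q_i,q_{i+1})}{h(q_i)},\qquad G(y,x)=\frac{\bar Z_yQ(y,x)}{Q(y,x)}. \tag{16}
$$

We now pass from formal series to operators on $L^2(\mathbb R)$. Write

$$
X(s)=e^{-sv/2}e^{s\partial^2/4},\qquad \rho(y,x)=\exp\Big[-\tfrac12sv(y)-\frac{(y-x)^2}{2s'}\Big],
$$

so that $Q(s)=X(s)X(s)^\dagger$.

**Lemma 4.** *Let $\varepsilon$ be small, then $a$ small, and let $A\in\mathcal A_D$. For $s,s'\in[a/4,a]$,*

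$$
|A_y\rho(y,x)|\le C|A|_{R/2}\,\rho(y,x)^{3/4}. \tag{17}
$$

*For $s\in[a/2,a]$,*

$$
\|AX(s)\|\le C|A|_{R/2},\qquad \|Ae^{-sH}\|\le Ca^{-1}|A|_{R/2}. \tag{18}
$$

*Proof.* Put $R_0=(C_1D/a)^{1/2m}$, where $C_1$ is a large constant. By (10), $R_0^{2m}\le CC_1\varepsilon^{1/2}R^{2m}$, so $R_0\le R/4$ for small $\varepsilon$. Since $\sigma<1$, we may assume $aD\le1$. Then $D\le R_0^m$.

Let $1\le l\le D$, and let $\zeta$ be complex with $|\zeta|=(al)^{1/2}\le1$. We have

$$
\operatorname{Re}v(y+\zeta)\ge\tfrac78v(y)-C,\qquad \operatorname{Re}(y-x+\zeta)^2\ge\tfrac78(y-x)^2-9|\zeta|^2 .
$$

Cauchy's estimate gives $|\partial_y^l\rho|\le C(Cl/a)^{l/2}\rho^{7/8}$. Also $|y|^j\rho^{1/8}\le|y|^je^{-cay^{2m}}\le(Cj/a)^{j/2m}$. Therefore

$$
|y^j\partial_y^l\rho|\le CR_0^{\,j+ml}\rho^{3/4}\qquad(0\le j,l\le D).
$$

Now expand $A=\sum c_{jl}q^j\partial^l$ and consider the norm $\sum|c_{jl}|R_0^{\,j+ml}$. Left multiplication by $q$, $\partial$ and $H$ increases it by factors of at most $R_0$, $2R_0^m$ and $\kappa(2R_0)^{2m}$. This norm is thus at most $|A|_{2R_0}\le|A|_{R/2}$, which proves (17). The kernel of $X(s)$ is $(\pi s)^{-1/2}\rho$ with $s'=s/2$, so Young's inequality gives the first bound in (18).

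For the second bound, let $\psi=\psi_n$, $E=E_n$ and $j\le D$. Integration by parts gives

$$
\tfrac12\|(q^j\psi)'\|^2+\int vq^{2j}\psi^2=E\|q^j\psi\|^2+\tfrac12j^2\|q^{j-1}\psi\|^2. \tag{19}
$$

Put $x=\|q^{j+m}\psi\|^{1/(j+m)}$. Hölder's inequality gives $\|q^l\psi\|\le x^l$ for $0\le l\le j+m$. Hence (19) implies $cx^{2m}\le E+j^2/(2x^2)$.

Since $j^2\le D/a$, it follows that $x\le y$, where $y^{2m}=C(E+D/a)$. Thus $\|q^j\psi\|\le y^j$, and a second use of (19) gives $\|q^j\psi'\|\le3y^{j+m}$. A basis element of degree $d\le D$ therefore maps $\psi$ to a vector of norm at most $3y^d$.

For $C_1$ large, $y^d\le R_0^{\,d}(1+aE/4D)^{D}\le R_0^{\,d}e^{aE/4}$. We conclude that

$$
\|Ae^{-sH}\|\le\sum_ne^{-sE_n}\|A\psi_n\|\le3|A|_{R_0}\sum_ne^{-aE_n/4}\le Ca^{-1}|A|_{R/2}.\qquad\blacksquare
$$

Equations (13) and (17), the latter with $s=s'=a$, give $|G-1|\le C\varepsilon^{1/2}\rho^{-1/4}$. Hence, for small $a$,

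$$
|w_i-1|\le C\varepsilon^{1/2}\rho(q_i,q_{i-1})^{-1/4}\rho(q_i,q_{i+1})^{-1/4}.
$$

The kernel $K\rho^{-1/2}$ is at most $Ca^{-1/2}e^{-(y-x)^2/4a}$, so it defines an operator of norm at most $C$. Also $\lambda_0\ge(\psi_0,K\psi_0)\to1$ as $a\to0$. The density (3) now gives

$$
\langle(w_i-1)^2\rangle_a\le C\varepsilon. \tag{20}
$$

We fix $\varepsilon$ small enough for all the preceding statements and for $C\varepsilon\le1$ in (20). From now on, $A\approx B$ means $\|A-B\|\le Ca^{-C}2^{-N}$.

**Proposition 5.** *The compact operator $S=\bar ZQh^{1/2}$ satisfies*

$$
SS^\dagger\approx\Gamma^2,\qquad S^\dagger S\approx K^2,\qquad KS^\dagger\approx S^\dagger\Gamma. \tag{21}
$$

*Proof.* Two errors must be controlled: truncation and cutoff. Because $a\le\tau/2$, Lemma 1 gives

$$
|\overline{AB}-\bar A\,\bar B|_R\le C2^{-N}[\![A]\!][\![B]\!]\qquad(A,B\in\mathcal S). \tag{22}
$$

For the cutoff, $|h(q)-\bar r(q)|\le C(q/R)^{2mN}$ everywhere. Moreover, $|(q/R)^{2mN}\bar Y|_{R/2}\le C2^{-2mN}$, and the same holds with $\bar Y$ replaced by $1$. Lemma 4 thus gives

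$$
(h-\bar r)\bar Y\Gamma\approx0,\qquad (h-\bar r)Q\approx0. \tag{23}
$$

All differential operators used in this proof have degree at most $6mN\le D$.

Put $Y^\theta=\mathcal P_\theta Y$. Then $Y^0=Y$, and $Y^1=Z^\dagger$ by (12). On finite combinations of the $\psi_n$, differentiate

$$
B(\theta)=Q(\theta a)\,\overline{Y^\theta}\,e^{-(1-\theta)aH}.
$$

Equation (8) gives $B'(\theta)=Q(\theta a)\,\mathcal R_\theta\,e^{-(1-\theta)aH}$, with

$$
\mathcal R_\theta=\frac{d}{d\theta}\overline{Y^\theta}-a\big[H,\overline{Y^\theta}\big]+a\Delta(\theta a)\overline{Y^\theta}.
$$

By (11), only truncation errors remain in $\mathcal R_\theta$. Hence (22) gives $|\mathcal R_\theta|_R\le C\tau R^{2m}2^{-N}$.

If $\theta\le\frac12$, apply Lemma 4 to $\mathcal R_\theta e^{-(1-\theta)aH}$. If $\theta\ge\frac12$, apply it to $\mathcal R_\theta^\dagger X(\theta a)$. In either case the remaining factors are contractions. Integrating over $\theta$ yields

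$$
Q\bar Z^\dagger\approx\bar Y\Gamma. \tag{24}
$$

The operators $\bar Y\Gamma$ and $\bar ZQ$ have norm at most $C/a$. Combining (12), (22), (23), (24) and Lemma 4, we find

$$
\begin{aligned}
SS^\dagger&=\bar ZQhQ\bar Z^\dagger\approx\Gamma\bar Y^\dagger h\bar Y\Gamma\approx\Gamma\bar Y^\dagger\bar r\bar Y\Gamma\approx\Gamma^2,\\
S^\dagger S&=h^{1/2}Q\bar Z^\dagger\bar ZQh^{1/2}\approx h^{1/2}Q\bar rQh^{1/2}\approx K^2,\\
KS^\dagger&\approx h^{1/2}Qh\bar Y\Gamma\approx h^{1/2}Q\bar r\bar Y\Gamma\approx h^{1/2}Q\bar Z^\dagger\Gamma=S^\dagger\Gamma .\qquad\blacksquare
\end{aligned}
$$

## 5 Results

**Theorem 1.** *Let $V$ be a real polynomial of degree $2m\ge4$ with positive leading coefficient, let $\beta>0$, and put $\sigma=(m+1)/(3m-1)$. For all sufficiently small $a$, the potential (15) and the weight (16) have the following properties.*

**(i)** *The whole transfer spectrum satisfies*

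$$
\sup_{n\ge0}|\lambda_n-e^{-aE_n}|\le Ce^{-ca^{-\sigma}}.
$$

**(ii)** *Fix integers $p\ge1$ and $k\ge0$. For any sites with $i_{j+1}-i_j\ge2$, and any measurable functions with $|O_j(q)|\le(1+q^2)^k$,*

$$
\Big|\Big\langle\prod_{j=1}^pO_j(q_{i_j})\,w_{i_j}\Big\rangle_a-\Big\langle\prod_{j=1}^pO_j\big(q(ai_j)\big)\Big\rangle\Big|\le Ce^{-ca^{-\sigma}}.
$$

*The constants and the threshold for $a$ may depend on $p$ and $k$, but not on the sites or the functions.*

**(iii)** *The weight obeys $\langle(w_i-1)^2\rangle_a\le1$.*

*The bounds are uniform when $\beta$ and the couplings range over a compact set on which $\beta$ and the leading coefficient are positive.*

Part (iii) is (20). Uniformity holds because the constants depend only on $m$, on $b$, on a lower bound for $v/(1+q^{2m})$, and on bounds for $E_0$ and the gap $E_1-E_0$. Parts (i) and (ii) are proved next.

### 5.1 Free Energy and Correlation Lengths

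The operators $SS^\dagger$ and $S^\dagger S$ have the same nonzero eigenvalues. By (21) and the min-max principle,

$$
\sup_n|\lambda_n^2-e^{-2aE_n}|\le Ca^{-C}2^{-N}. \tag{25}
$$

Since $K\ge0$ and $N\ge ca^{-\sigma}$, this proves (i).

For each fixed $n$ it follows that $-a^{-1}\log\lambda_n=E_n+O(e^{-ca^{-\sigma}})$. The free energy and each correlation length are therefore reproduced with the accuracy (1), with no reweighting.

### 5.2 Probability Density and Correlation Functions

By (16), the kernel of $S$ is $G(y,x)K(y,x)h(y)^{-1/2}$. Hence

$$
K(q_{i-1},q_i)\,K(q_i,q_{i+1})\,w_i=S(q_i,q_{i-1})\,S(q_i,q_{i+1}).
$$

Put $\hat K=K/\lambda_0$ and $\hat\Gamma=e^{aE_0}\Gamma$, both of norm one. For $M\ge2$ define

$$
T_M=\lambda_0^{-2}S\hat K^{M-2}S^\dagger .
$$

As $M\to\infty$, this converges to the rank-one operator $T_\infty=|\varphi\rangle\langle\varphi|$, where $\varphi=S\chi_0/\lambda_0$. With $M_j=i_{j+1}-i_j$, the density (3) gives the exact formula

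$$
\Big\langle\prod_jO_j(q_{i_j})w_{i_j}\Big\rangle_a=\operatorname{Tr}\big(T_\infty O_1T_{M_1}O_2\cdots T_{M_{p-1}}O_p\big). \tag{26}
$$

The continuum average (2) is the same trace with each $T_M$ replaced by $\hat\Gamma^M$, where $\hat\Gamma^\infty=|\psi_0\rangle\langle\psi_0|$.

We claim that

$$
T_M\approx\hat\Gamma^M\qquad\text{uniformly for }2\le M\le\infty. \tag{27}
$$

Equations (21) and (25) give $\hat KS^\dagger\approx S^\dagger\hat\Gamma$ and $\lambda_0^{-2}SS^\dagger\approx\hat\Gamma^2$. Iterating the first relation at most $a^{-2}$ times proves (27) for $M\le a^{-2}+2$.

By (25), both $\hat K$ and $\hat\Gamma$ have a spectral gap of at least $ca$ below the eigenvalue $1$. Beyond this range of $M$, their powers therefore change by $O(e^{-c/a})$, which is smaller than $2^{-N}$. This proves (27).

To include unbounded observables, put $\Omega=(1+q^2)^k$ and $\Theta_M=T_M-\hat\Gamma^M$. Lemma 4 bounds $\|\Omega S\|$ and $\|\Omega\Gamma\|$ by $Ca^{-C}$. It therefore bounds $\|\Omega T_M\Omega\|$ and $\|\Omega\hat\Gamma^M\Omega\|$ in the same way. The three-lines theorem gives

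$$
\|\Omega^{1/2}\Theta_M\Omega^{1/2}\|\le\|\Theta_M\|^{1/2}\|\Omega\Theta_M\Omega\|^{1/2}\le Ca^{-C}2^{-N/2}.
$$

Write $O_j=\Omega^{1/2}\tilde O_j\Omega^{1/2}$ with $|\tilde O_j|\le1$, and replace the factors $T_M$ in (26) one at a time. Each of the $p$ error terms contains one exponentially small factor, and its other factors are bounded by powers of $1/a$. Each is also the trace of an operator of rank at most two, and so is at most twice that operator's norm. This proves (ii) and completes the proof of Theorem 1. ∎

For the Φ⁶ model, the case $p=1$, $k=0$ says that the weighted histogram $P_a(q)=\langle\delta(q_i-q)w_i\rangle_a=\varphi(q)^2$ obeys

$$
\int|P_a(q)-\psi_0(q)^2|\,dq\le Ce^{-c/\sqrt a}.
$$

This holds at every temperature, whether or not $\psi_0$ is known in closed form. The case $p=2$ gives the same accuracy for the field and intensity correlation functions $C_1$ and $C_2$ of Ref. [2], uniformly over lattice separations $x\ge2a$.

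### 5.3 The Sixth Order Potential

The first term beyond Refs. [5,6] can be given in closed form. Write formally $K_u=e^{-aH_a}$. We represent operators by their Weyl symbols, with $\xi$ standing for $\partial$, and put $H_u=-\frac12\xi^2+u$. The symmetric Baker–Campbell–Hausdorff formula [14] gives $H_a=H_u+a^2H_2+a^4H_4+O(a^6)$, where

$$
H_2=\frac{\xi^2u''}{12}+\frac{u'^2}{24},\qquad
H_4=-\frac{\xi^4u''''}{720}+\frac{3\xi^2u'u'''+\frac14u'''^2}{360}-\frac{u'^2u''}{240}-\frac{\xi^2(u'u'')'}{60}.
$$

Conjugation by $\exp(a^2\xi u'/12)$ replaces $H_2$ by $-u'^2/24$. It also adds $(2\xi^2u''^2-\xi^2u'u'''-\frac14u'''^2)/288$ to $H_4$.

A further conjugation at order $a^4$ removes any commutator with $H_u$. The commutators with $\xi f$ and $\xi^3u'''$ give the equivalences

$$
\xi^2f'\equiv-u'f,\qquad \xi^4u''''\equiv-3\xi^2u'u'''-\tfrac14u'''^2 .
$$

Using them, we find that $H_a$ is conjugate, up to $O(a^6)$, to

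$$
-\tfrac12\partial^2+u-\frac{a^2u'^2}{24}+a^4\Big[\frac{u'^2u''}{288}+\frac{u'}{480}\int_0^qu''^2+\frac{u'''^2}{5760}\Big].
$$

A related fourth order expansion for rapidly driven particles appears in Ref. [15].

Setting this operator equal to $H$ and returning to the original units gives

$$
U_*=V+\frac{a^2}{24}V'^2+a^4\Big[\frac{V'^2V''}{288}-\frac{V'}{480}\int_0^\Phi V''^2\,d\Phi-\frac{V'''^2}{5760\,\beta^2}\Big]. \tag{28}
$$

For the Φ⁶ model this is a polynomial of degree 14. The integral has no analogue in the fourth order correction, and it is available because the field has a single component.

As a check, for $V=\frac12\nu^2\Phi^2$, Eq. (28) reproduces the expansion of the exact lattice potential $a^{-2}(\cosh a\nu-1)\Phi^2$. This also confirms the positive sign of the $a^2$ term, which agrees with Refs. [6,7]; Eq. (36) of the arXiv version of Ref. [5] prints the opposite sign.

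**Corollary.** *With the potential (28) and no cutoff, $-a^{-1}\log\lambda_n=E_n+O(a^6)$ for each fixed $n$.*

*Proof.* Let $u_*$ be (28) in the variable $q$. The $a^4$ coefficient has degree $6m-4$ and a positive leading coefficient, so $u_*\ge v-Ca^4$. It follows that $\sup_q|e^{-au_*/2}-e^{-av/2}|=O(a^{1+1/m})$.

For polynomial $v\ge1$ of degree $2m$, it is known that $\|Q-\Gamma\|=O(a^{1+1/m})$ [16]. Hence $\|K_{u_*}-\Gamma\|=o(a)$. Only the $n$th eigenvalue of $K_{u_*}$ can therefore lie within $o(a)$ of $e^{-aE_n}$.

Apply the conjugating series above, truncated at order $a^6$, to $\psi_n$. The result is a Schwartz function $\phi$ of norm $1+o(1)$. Since $u_*$ is a polynomial in $(a,q)$ that is bounded below, Taylor's formula in $L^2$ gives $\|(K_{u_*}-e^{-aE_n})\phi\|=O(a^7)$. The spectral theorem completes the proof. ∎

### 5.4 A Limit on On-Site Counterterms

For the harmonic chain an exact on-site potential exists, as just noted. In the anharmonic case it does not.

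**Theorem 2.** *Let $u$ be continuous, with $e^{-au}$ bounded and integrable. Then the spectrum of $K_u$ differs from that of $e^{-aH}$. If $au\le1$ on $|q|\le\sqrt a$ and $a$ is small, then*

$$
\sup_n|\lambda_n-e^{-aE_n}|\ge\exp\Big(-Ca^{-\frac{m+1}{m-1}}|\log a|^{\frac{2m}{m-1}}\Big).
$$

*Proof.* Compress $K_u$ to $|q|\le\sqrt a$, which can only lower its eigenvalues, and put $q=\sqrt a\,x$. The kernel becomes $\sum_kf_k(x)f_k(y)$ on $[-1,1]$, where

$$
f_k(x)=(2\pi)^{-1/4}e^{-au(\sqrt a\,x)/2-x^2/2}\,\frac{x^k}{\sqrt{k!}} .
$$

Dropping the terms with $k>n$ shows that $\lambda_n$ is at least the smallest eigenvalue of the Gram matrix of $f_0,\dots,f_n$.

The monomial coefficients of the Legendre polynomials grow at most geometrically with the degree. Hence $\int_{-1}^1(\sum_{k\le n}c_kx^k)^2dx\ge c^{n+1}\sum c_k^2$, and

$$
\lambda_n\ge c^{n+1}/n! ,
$$

where $c$ depends only on an upper bound for $au$ on the interval.

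On the other hand, $e^{-aE_n}\le\exp(-can^{2m/(m+1)})$, which is eventually smaller because $m>1$. This proves the first claim. For the second, take $n=\lceil M(|\log a|/a)^{(m+1)/(m-1)}\rceil$ with $M$ a large constant. Then $e^{-aE_n}\le\frac12c^{n+1}/n!$, so the difference is at least $e^{-Cn\log n}$. ∎

## 6 Conclusion

The nearest-neighbor Φ⁶ chain can be made to reproduce continuum thermodynamics to within $\exp(-c/\sqrt a)$ by changing its on-site potential. A local weight extends this accuracy to the PDF and the correlation functions. This replaces the numerical calibration of Ref. [2] at a solvable temperature by a bound at every temperature, and it improves the $a^4$ error of Ref. [5] beyond every power of $a$. By Theorem 2, the uniform spectral error cannot fall below $\exp(-Ca^{-2}|\log a|^3)$ for potentials with $au\le1$ near the origin. We have not determined the optimal exponent between $1/2$ and $2$.

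The bounds concern equilibrium averages of a one-component field in one dimension, and their constants are not uniform as $\beta\to\infty$. They do not cover time-stepping error, sampling error or real-time correlations.
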